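\documentclass[a4paper,twoside]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\bphi}{\boldsymbol{\phi}}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Completeness of the dressing method]
{Completeness of the $\bar\partial$-dressing method for Desargues maps
and the Hirota--Miwa equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
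The Fredholm determinant of a nonlocal $\bar\partial$ problem with $N+1$ marked
points is known to solve the Hirota--Miwa system on $\ZZ^N$. We study the
converse for smooth data supported in a Jordan domain, and find that it is
governed by the hyperbolic distances between the marked points in the exterior
of the domain. If all the distances are at least $15\log(N+1)$, then every
nowhere vanishing solution is gauge equivalent to such a determinant, with no
condition of growth or periodicity. If they are all smaller than
$\log\lfloor (N+1)/2\rfloor$, this is false. The critical separation is
therefore of order $\log N$. The same two bounds decide the converse of Miwa's
theorem for Segal--Wilson $\tau$-functions of the one-component KP hierarchy.
Finally, we show that every generic Desargues map into $\CC\PP^M$ is given by
the values of one wave function at $M+1$ fixed spectral points.
\end{abstract}
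\maketitle

\section{Introduction}
The subject of this paper is the set of complex solutions of the Hirota--Miwa
system \cite{Hirota,Miwa}
\begin{equation} \label{eq:HM}
\tau_{(i)}\tau_{(jk)} - \tau_{(j)}\tau_{(ik)} + \tau_{(k)}\tau_{(ij)} =0,
\qquad 1\leq i< j <k \leq N,
\end{equation}
and of its linear problem
\begin{equation} \label{eq:lin}
\bphi_{(i)} - \bphi_{(j)} = \frac{\tau \tau_{(ij)}}{\tau_{(i)}\tau_{(j)}} \bphi ,
\qquad 1\leq i < j \leq N.
\end{equation}
The functions are defined on the whole of $\ZZ^N$, and a subscript in brackets
stands for the unit forward shift of the corresponding variable. Throughout we
assume $N\geq 3$ and write
\begin{equation*}
p=N+1, \qquad n_0=-(n_1+\dots+n_N),
\end{equation*}
which identifies $\ZZ^N$ with the $A_N$ root lattice, as in \cite{D-Weyl}. The
system is invariant under the \emph{gauge transformations}
\begin{equation} \label{eq:gauge}
\tau(n)\mapsto \tau(n)\prod_{i=0}^N g_i(n_i), \qquad g_i:\ZZ\to\CC\setminus\{0\}.
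\end{equation}

Miwa \cite{Miwa} showed that a $\tau$-function of the Kadomtsev--Petviashvili
(KP) hierarchy, evaluated on a suitable lattice in the space of times, gives a
solution of \eqref{eq:HM}; see the survey \cite{Zabrodin} and the extensions in
\cite{AHH}. Doliwa \cite{D} interpreted \eqref{eq:lin} as the collinearity
condition of \emph{Desargues maps}. He constructed such maps by the nonlocal
$\bar\partial$-dressing method \cite{ZM,BK} and proved that, for the solutions
so obtained, $\tau$ is an elementary factor times the Fredholm determinant of
the dressing problem. Earlier, Bogdanov \cite{Bogdanov} had expressed the lattice
solution attached to a point of the Grassmannian through minors of its Cauchy
kernel. Recent work includes further $\bar\partial$ constructions of lattice KP
equations \cite{SKZZ} and the cluster theory of Desargues maps \cite{AGGR}.

These analytic constructions go from spectral data to solutions. We ask which
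solutions they reach. For the continuous hierarchy, Sato's theory \cite{Sato}
describes all formal solutions. On the lattice a formal series is not enough,
because it has to be evaluated at fixed non-zero parameters. There is also a
reason to expect a negative answer. A solution of \eqref{eq:HM} depends on
arbitrary functions of two discrete variables \cite{D}, whereas in the dressing
method it is built from expansions of a single holomorphic kernel at several
points, and each of these expansions determines all the others. We have not found
an answer to the question in the literature.

It turns out that both answers occur. Let the $\bar\partial$ data be supported in
a Jordan domain, and let $\varrho_{ij}$ be the hyperbolic distances, in its
exterior, between the $p$ marked points of the problem. If all
$\varrho_{ij}\geq 15\log p$, then every nowhere vanishing solution is obtained up
to gauge (Theorem~\ref{th:complete}). If $\sum e^{-\varrho_{ij}}>1$ for some
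family of disjoint pairs of points, then some solution is not obtained
(Theorem~\ref{th:obstruction}). For any given marked points the first condition
holds for a suitable domain. Thus the Fredholm determinant formula of \cite{D},
proved there for a special class, describes all nowhere vanishing solutions.

In Section~\ref{sec:flags} we encode solutions by arrays of infinite matrices,
and in Section~\ref{sec:dbar} we identify the arrays that come from dressing.
These two Sections adapt known ideas, which we credit where they are used. The
main results are proved in Sections~\ref{sec:complete} and~\ref{sec:obstruction}.
In Section~\ref{sec:appl} we apply them to the KP hierarchy and to Desargues maps.

\section{Flags and solutions of the Hirota--Miwa system}
\label{sec:flags}
In this Section we describe all nowhere vanishing solutions by minors. It is well
known that determinants of configurations of flags satisfy the octahedron
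recurrence \cite{FG,HS}. We need the converse on the infinite lattice, together
with uniqueness, and so we give the proofs.

\subsection{Arrays and their minors}
\begin{Def}
An \emph{array} is a family $C=(C_{ij})$, $0\leq i\neq j\leq N$, of complex
matrices with entries $(C_{ij})_{ab}$, $a,b\geq 0$. Its rows are labelled by
$(i,a)$ and its columns by $(j,b)$. By $C^{k,l}$ we denote its truncation to
$a<k$, $b<l$. Two arrays, or two truncations, are \emph{equivalent} if
$C'_{ij}=L_iC_{ij}U_j$, with $L_i$ invertible lower triangular and $U_j$
invertible upper triangular. For $n\in\ZZ^N$ let $\Delta_C(n)$ be the minor on
the rows $(i,a)$, $a<n_i$, and the columns $(j,b)$, $b<-n_j$, in lexicographic
order, with $\Delta_C(0)=1$. The array is \emph{regular} if no $\Delta_C(n)$
vanishes.
\end{Def}
To fix signs, take an even $\ell>0$ and a vector space $V$ with basis $\xi_{jb}$,
$0\leq j\leq N$, $0\leq b<\ell$. Form the sequences
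\begin{equation} \label{eq:v}
v_i=(\xi_{i,\ell-1},\dots,\xi_{i0},r_{i0},r_{i1},\dots), \qquad
r_{ia}=\sum_{j\neq i}\sum_{b<\ell}(C_{ij})_{ab}\,\xi_{jb}.
\end{equation}
For $x\in\ZZ_{\geq0}^p$ let $v(x)$ be the list of the first $x_0$ vectors of
$v_0$, then the first $x_1$ vectors of $v_1$, and so on. When
$|x|=\sum x_i=p\ell$ write $[x]=\det v(x)$, normalized by $[\ell,\dots,\ell]=1$.
For $\ell$ large enough put
\begin{equation*}
\tau_C(n)=[n_0+\ell,\dots,n_N+\ell]=\pm\Delta_C(n).
\end{equation*}
The sign depends on $n$ only, since replacing $\ell$ by $\ell+2$ inserts basis
vectors in pairs. With $e_i$ the unit vectors, $|y|=p\ell-2$ and $i<j<k<l$, the
Pl\"ucker relation reads
\begin{equation} \label{eq:Pl}
\begin{split}
[y+e_i+e_j][y+e_k+e_l]&-[y+e_i+e_k][y+e_j+e_l]\\
&+[y+e_i+e_l][y+e_j+e_k]=0.
\end{split}
\end{equation}
For $i=0$ it says that $\tau_C$ solves \eqref{eq:HM}. Equivalent arrays give gauge
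equivalent solutions. Diagonal $L_i$, $U_j$ already produce all transformations
\eqref{eq:gauge} that preserve $\tau(0)$.

\subsection{The general solution}
We use the notation $v(x)$, $[x]$ also for arbitrary sequences $v_0,\dots,v_N$
in $V$.
\begin{Lem} \label{lem:edge}
Let $|x|=p\ell-r$ and $[x+te_1+(r-t)e_0]\neq0$ for $0\leq t\leq r$. Then the
functionals
\begin{equation*}
u\mapsto\det\bigl(v(x+te_1+(r-1-t)e_0),u\bigr),\qquad 0\leq t<r,
\end{equation*}
form a basis of the dual of $V/\langle v(x)\rangle$.
\end{Lem}
\begin{proof}
The next $r$ vectors of $v_0$ and of $v_1$ define two transverse complete flags
in the $r$-dimensional quotient. In a basis adapted to both flags the functionals
are non-zero multiples of the coordinates.
\end{proof}

\begin{Prop} \label{prop:class}
Every nowhere vanishing solution of \eqref{eq:HM} with $\tau(0)=1$ equals
$\tau_C$ for a regular array $C$. If $C$ is regular and $\tau_{C'}$ is gauge
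equivalent to $\tau_C$, then all corresponding truncations of $C$ and $C'$ are
equivalent.
\end{Prop}
\begin{proof}
Fix $\ell$. We claim that there are sequences $v_i$ of length $p\ell$ with
$[n_0+\ell,\dots,n_N+\ell]=\tau(n)$ whenever all $n_i\geq-\ell$. We claim also
that they are unique up to a unimodular map of $V$ and up to adding to a vector a
combination of its predecessors in the same sequence.

The flags of $v_0$ and $v_1$ must be transverse. We may therefore take $v_1$ to
be the basis $v_0$ reversed and rescaled, and the values of $\tau$ on the edge
$x_2=\dots=x_N=0$ fix the volume of $v_0$ and the scales. Suppose that
$v_0,\dots,v_{j-1}$ and the first $a-1$ vectors of $v_j$ have been found. We must
match $\tau$ on the layer $x_j=a$, $x_{j+1}=\dots=x_N=0$. By Lemma~\ref{lem:edge}
there is a vector, unique modulo its predecessors, that does so on the edge
$x_2=\dots=x_{j-1}=0$ of the layer. If $x$ lies in the layer and $x_k>0$ for some
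$2\leq k<j$, apply \eqref{eq:Pl} to the indices $0,1,k,j$ and to $y=x-e_k-e_j$.
The coefficient of $[x]$ is non-zero. So $[x]$ is expressed through the previous
layer and two points of the present one with smaller $x_2+\dots+x_{j-1}$. The
function $\tau$ obeys the same relation, and by induction the whole layer is
matched. This proves the claim.

Since $\tau(0)=1$, the first $\ell$ vectors of all the sequences form a basis, and
the sequences can be brought to the form \eqref{eq:v}. Hence $\tau$ is
represented on $\{n_i\geq-\ell\}$ by a truncated array $C^{N\ell,\ell}$, unique up
to equivalence with unitriangular $L_i$, $U_j$. By this uniqueness the array
found for $\ell+2$ can be replaced by an equivalent one that extends the array
found for $\ell$. The union is the required $C$. For the second statement, absorb
the gauge into diagonal matrices and use the uniqueness again.
\end{proof}

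\subsection{Two extension lemmas}
The first lemma says that sufficiently high rows of a regular array can be given
any values on a fixed set of columns.
\begin{Lem} \label{lem:ext}
Let $C$ be regular, $l\geq1$ and $k\leq pl\leq k'$. Suppose that an array $T$
satisfies $T^{k,l}_{ij}=L_iC^{k,l}_{ij}U_j$, and that for some $\varepsilon\neq0$
\begin{equation*}
(T_{ij})_{ab}=\varepsilon\,(C_{ij}U_j)_{ab},\qquad k\leq a<pl,\quad b<l.
\end{equation*}
Then the $L_i$ extend to invertible lower triangular matrices of size $k'$ with
$T^{k',l}_{ij}=L_iC^{k',l}_{ij}U_j$. The same holds with rows and columns
exchanged.
\end{Lem}
\begin{proof}
For $k\leq a<pl$ let row $a$ of $L_i$ have the single entry $\varepsilon$, on the
diagonal. The first $Nl$ rows of the block row $(C_{ij}U_j)_{j\neq i}$, restricted
to $b<l$, form an invertible matrix by regularity. So for $a\geq pl$ row $a$ of
$(T_{ij})_{j\neq i}$ differs from row $a$ of this block row by a combination of
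those $Nl$ rows. This defines row $a$ of $L_i$, with diagonal entry~$1$.
\end{proof}

\begin{Lem} \label{lem:generic}
Let a square matrix contain rectangular blocks that occupy pairwise disjoint sets
of rows and of columns. Suppose that the entries of the blocks are polynomials,
that each block has a non-zero minor of maximal size, and that the entries outside
the blocks are new independent variables. Then the determinant is a non-zero
polynomial.
\end{Lem}
\begin{proof}
Choose such a minor in each block, and pair the remaining rows with the remaining
columns. No pair meets inside a block, because each block has either no row or no
column left. Take the coefficient in the determinant of the product of the paired
entries, and set the other outside variables to zero. Up to sign the result is
the product of the chosen minors.
\end{proof}

\section{The nonlocal $\bar\partial$ problem and its Cauchy kernel}
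\label{sec:dbar}
Let $\Sigma\subset\CC$ be a bounded Jordan domain with analytic boundary, and let
$\Omega$ be its exterior in the Riemann sphere. Mark distinct points
$\lambda_0=\infty,\lambda_1,\dots,\lambda_N$ of $\Omega$ and put
\begin{equation*}
E(\lambda;n)=\prod_{i=1}^N(\lambda-\lambda_i)^{n_i},\qquad
\tau^0(n)=\prod_{1\leq i<j\leq N}(\lambda_j-\lambda_i)^{n_in_j}.
\end{equation*}
A \emph{datum} is a function $R\in C_c^\infty(\Sigma\times\Sigma)$, regarded also
as an integral operator with respect to the area measure $dA$. Up to a constant
factor in $R$, the problem considered in \cite{D} is
\begin{equation} \label{eq:dbar}
\bar\partial\chi+E^{-1}RE\,\chi=\bar\partial\eta,\qquad
\chi-\eta\to0\quad\text{as }\lambda\to\infty,
\end{equation}
with a rational normalization $\eta$. Let $G$ be the operator with kernel
$1/(\pi(\lambda-\lambda'))$, which inverts $\bar\partial$. Then \eqref{eq:dbar}
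becomes $(1+GE^{-1}RE)\chi=\eta$, with the Fredholm determinant
\begin{equation*}
D(n)=\det(1+GE^{-1}RE).
\end{equation*}
The operators act in $L^2(\Sigma)$, and $GE^{-1}RE$ is of trace class because its
kernel is smooth. The theorem of \cite{D} states that $\tau^0D$ is the
$\tau$-function of the dressed solution.

Let $h$ map the unit disc $\DD$ conformally onto $\Omega$, with $h(0)=\infty$. It
extends conformally to a larger disc. Put $z_i=h^{-1}(\lambda_i)$ and
\begin{equation*}
\beta_i(z)=\frac{z-z_i}{1-\bar z_iz},\qquad \alpha_{ij}=|\beta_i(z_j)|,\qquad
\varrho_{ij}=\log\frac{1+\alpha_{ij}}{1-\alpha_{ij}}.
\end{equation*}
Thus $\varrho_{ij}$ is the hyperbolic distance between $\lambda_i$ and
$\lambda_j$ in $\Omega$.

\begin{Def}
A \emph{Cauchy kernel} is a function $\Gamma(z,w)=1/(z-w)+\omega(z,w)$ with
$\omega$ holomorphic in $\DD\times\DD$. It is \emph{admissible} if $\omega$ is
holomorphic near the closed bidisc. Its array $T[\Gamma]$ consists of the Taylor
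coefficients of $\Gamma$ at the points $(z_i,z_j)$, $i\neq j$.
\end{Def}
Instead of $(z-z_i)^a$ one may use, in either variable, any functions $f_{ia}$
that vanish at $z_i$ to order exactly $a$. The formal expansion in the products
$f_{ia}(z)f_{jb}(w)$ gives an equivalent array.

\begin{Prop} \label{prop:kernel}
To each datum with $D(0)\neq0$ there corresponds an admissible Cauchy kernel
$\Gamma$ such that $\tau^0D$ is gauge equivalent to $\tau_{T[\Gamma]}$. Every
admissible Cauchy kernel corresponds to some datum with $D(0)=1$.
\end{Prop}
\begin{proof}
Put $K=GR$, and let $\chi(\lambda,\mu)=1/(\lambda-\mu)+\kappa(\lambda,\mu)$ solve
\eqref{eq:dbar} at $n=0$ with $\eta=1/(\lambda-\mu)$. The function $\kappa$ is
holomorphic near $\overline\Omega\times\overline\Omega$ and vanishes when either
argument is $\infty$. Therefore
\begin{equation} \label{eq:Gamma}
\Gamma(z,w)=\sqrt{h'(z)}\sqrt{h'(w)}\,\chi(h(z),h(w))
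\end{equation}
is an admissible Cauchy kernel. Denote by $\Gamma^0$ the kernel for $R=0$.

We first derive a determinant formula of the kind given in \cite{Bogdanov}. Take
$E=\prod_{a=1}^r(\lambda-\mu_a)/(\lambda-\nu_a)$ with distinct finite points
$\mu_a,\nu_a\in\Omega$, and let $A_{ab}=1/(\mu_a-\nu_b)$. Comparison of zeros and
poles in $\lambda$ gives
\begin{equation*}
\frac{E(\lambda)}{E(\lambda')(\lambda-\lambda')}=\frac1{\lambda-\lambda'}
-\sum_{a,b}\frac{1}{\lambda-\nu_b}(A^{-1})_{ba}\frac1{\mu_a-\lambda'}.
\end{equation*}
So $EGE^{-1}R$ is a perturbation of $K$ of rank at most $r$. With
$\eta_b=1/(\lambda-\nu_b)$ we have
$A_{ab}-(K(1+K)^{-1}\eta_b)(\mu_a)=\chi(\mu_a,\nu_b)$, and hence
\begin{equation} \label{eq:det}
\det(1+GE^{-1}RE)=D(0)\,
\frac{\det\bigl(\chi(\mu_a,\nu_b)\bigr)}{\det\bigl(1/(\mu_a-\nu_b)\bigr)}.
\end{equation}
The quotient is unchanged if its two kernels are replaced by $\Gamma$ and
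$\Gamma^0$, taken at the preimages of the points. Let $n_i$ of the $\mu_a$ tend to
$\lambda_i$ when $n_i>0$, and let $-n_j$ of the $\nu_b$ tend to $\lambda_j$ when
$n_j<0$, the index $0$ included. After a constant rescaling $E$ tends to
$E(\cdot\,;n)$. Dividing both determinants by the same Vandermonde factors we get
\begin{equation} \label{eq:D-minor}
D(n)=D(0)\,\Delta_{T[\Gamma]}(n)/\Delta_{T[\Gamma^0]}(n),
\end{equation}
provided that the denominator is not zero.

To compute the denominator, expand $1/(\lambda-\mu)$ in the bases
$(\lambda-\lambda_i)^a$ for $i\geq1$ and $\lambda^{-a-1}$ for $i=0$. This gives an
array equivalent to $T[\Gamma^0]$. Its columns with $b<\ell$ are the functions
$(\lambda-\lambda_j)^{-b-1}$ and $-\lambda^b$, which span the space of fractions
$P(\lambda)/\prod_{j\geq1}(\lambda-\lambda_j)^\ell$ with $\deg P<p\ell$. Take for
$V$ the dual space. Then $v_i$ consists of the successive Laurent coefficients at
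$\lambda_i$, up to signs when $i=0$. For $i\geq1$ these are triangular
combinations of the Taylor coefficients of $P$ at $\lambda_i$, with diagonal
entries $\prod_{j\neq0,i}(\lambda_i-\lambda_j)^{-\ell}$. For $i=0$ they are
unitriangular combinations of the top coefficients of $P$. By the confluent
Vandermonde formula, $[x]$ is a constant multiple of
\begin{equation*}
\pm\prod_{1\leq i<j\leq N}(\lambda_j-\lambda_i)^{x_ix_j-\ell(x_i+x_j)},
\end{equation*}
with a sign that depends on $x_0$ only. The exponent equals $n_in_j-\ell^2$. So
$\tau_{T[\Gamma^0]}$ is gauge equivalent to $\tau^0$, and \eqref{eq:D-minor}
gives the first statement.

Conversely, an admissible $\Gamma$ defines through \eqref{eq:Gamma} a function
$\kappa$ which is holomorphic on $\Omega'\times\Omega'$, for a domain
$\Omega'\supset\overline\Omega$, and vanishes when either argument is $\infty$.
Take a smooth function $\theta$ on the sphere, supported in $\Omega'$ and equal
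to $1$ near $\overline\Omega$, and put
\begin{equation*}
R(\lambda,\lambda')=\frac1\pi\,\bar\partial\theta(\lambda)\,
\kappa(\lambda,\lambda')\,\bar\partial\theta(\lambda').
\end{equation*}
The kernel of $K$ is
$\pi^{-1}\theta(\lambda)\kappa(\lambda,\lambda')\bar\partial\theta(\lambda')$. The
function $g(\nu)=\kappa(\lambda,\nu)\kappa(\nu,\lambda')$ is holomorphic in
$\Omega'$ and is $O(\nu^{-2})$ at infinity, so
$2\int g\,\theta\,\bar\partial\theta\,dA=\int\bar\partial(\theta^2g)\,dA=0$. Thus
$K^2=0$ and $D(0)=1$. For $\eta=1/(\lambda-\mu)$, $\mu\in\Omega$, the Cauchy--Green
formula gives $(1+K)^{-1}\eta=\eta-K\eta=\eta+\theta\,\kappa(\cdot,\mu)$. So the
kernel of this datum is $\Gamma$.
\end{proof}

\section{Completeness for separated points}
\label{sec:complete}
In this Section we realize every regular array, up to equivalence, by a Cauchy
kernel. We first construct one kernel whose expansions have large gaps, and then
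write the given array into the gaps with very small coefficients. The gaps are a
two-variable version of those in Ostrowski's theory of overconvergence
\cite[Ch.~VII]{Titchmarsh}. The second step is a back-and-forth argument on rows
and columns.

\subsection{Interpolation by rational functions}
Let $Q(z)=\prod_{j=0}^N(1-\bar z_jz)$ and
\begin{equation*}
H_k=\{P/Q^k:\ \deg P<pk\},\qquad
f_{ia}(z)=(z-z_i)^a/Q(z)^{\lfloor a/p\rfloor+1}.
\end{equation*}
The spaces $H_k$ increase with $k$; they are the model spaces of the Blaschke
products $\prod_j\beta_j^k$. In this Section all coefficients and arrays refer to
the bases $f_{ia}$. For each $i$ the functions $f_{ia}$ with $a<pk$ form a basis
of $H_k$. Hence \emph{an element of $H_k$ has no coefficients of index $a\geq pk$
at any of the points $z_i$}.

Put $B_i=\prod_{j\neq i}\beta_j$. For $g$ holomorphic near $z_i$ let
$\sum_c\sigma_cx^c$ be the Taylor series of $(1-\bar z_iz)g(z)B_i(z)^{-k}$ in the
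coordinate $x=\beta_i(z)$, and define
\begin{equation} \label{eq:I}
I_{ik}g=\frac{B_i^k}{1-\bar z_iz}\sum_{c<k}\sigma_c\beta_i^c .
\end{equation}
This function belongs to $H_k$. It agrees with $g$ to order $k$ at $z_i$ and
vanishes to order $k$ at the other marked points.

We apply \eqref{eq:I} to the functions
\begin{equation*}
h^{ij}_s(z)=\frac{(1-\bar z_iz)^s}{(1-\bar z_jz)^{s+1}}\in H_{s+1},
\qquad i\neq j,\quad s\geq0.
\end{equation*}
Put $c_{ij}=(1-|z_i|^2)/|1-\bar z_jz_i|$, so that
$c_{ij}c_{ji}=1-\alpha_{ij}^2<1$. The identity
\begin{equation*}
(1-\bar z_jz)(1-\bar z_iw)-(1-\bar z_iz)(1-\bar z_jw)=(\bar z_i-\bar z_j)(z-w)
\end{equation*}
gives the geometric series
\begin{equation} \label{eq:geom}
\frac1{z-w}=(\bar z_i-\bar z_j)\sum_{s\geq0}h^{ij}_s(z)h^{ji}_s(w).
\end{equation}
It converges near $(z_i,z_j)$, since its ratio at that point is $1-\alpha_{ij}^2$.

\begin{Lem} \label{lem:est}
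Suppose that $1-\alpha_{ij}\leq p^{-14}$ for all $i\neq j$, and let $r=p^{-6}$.
Then
\begin{equation*}
\sup_{|z|\leq1}|I_{ik}h^{ij}_s|\leq
\frac{k\,e^{3rk/2}}{1-|z_i|}\left(\frac{c_{ij}}{r}\right)^{s+1}.
\end{equation*}
\end{Lem}
\begin{proof}
Write $\epsilon=p^{-14}$ and work on the circle $|x|=1-r$, inside which $B_i$ has
no zeros. On this circle
\begin{equation*}
\left|\frac{1-\bar z_iz}{1-\bar z_jz}\right|
=\frac{c_{ij}}{|1-\overline{\beta_i(z_j)}\,x|}\leq\frac{c_{ij}}r,\qquad
|\beta_j|\geq\frac{\alpha_{ij}-(1-r)}{1-\alpha_{ij}(1-r)}
\geq\frac{r-\epsilon}{r+\epsilon},
\end{equation*}
for every $j\neq i$. By Cauchy's inequality, for $c<k$,
\begin{equation*}
|\sigma_c|\leq\gamma^k(c_{ij}/r)^{s+1},\qquad
\gamma=\frac1{1-r}\left(\frac{r+\epsilon}{r-\epsilon}\right)^N .
\end{equation*}
Since $p\geq4$ and $N/p^2\leq3/16$, we have
$\log\gamma\leq r/(1-r)+2N\epsilon/(r-\epsilon)\leq 3r/2$. It remains to use
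$|B_i|,|\beta_i|\leq1$ in \eqref{eq:I}.
\end{proof}

\subsection{A kernel with gaps}
Let $d_{-1}=0$, and for $m\geq0$ put
\begin{equation*}
d_m=p^{2m},\qquad k_m=pd_m,\qquad W_m=[k_m,pk_m)=[k_m,d_{m+1}).
\end{equation*}
Define sets of index pairs $(a,b)$ by
\begin{equation*}
Z_m=\begin{cases}[d_{m-1},k_m)\times[0,d_m),& m\text{ even},\\
[0,d_m)\times[d_{m-1},k_m),& m\text{ odd},\end{cases}
\qquad Z=\bigcup_{m\geq0}Z_m .
\end{equation*}

\begin{Lem} \label{lem:windows}
Let $\mu$ be even and $\nu$ odd. The sets $W_\mu\times W_\nu$,
$W_\mu\times[0,d_\mu)$ and $[0,d_\nu)\times W_\nu$ do not meet $Z$.
\end{Lem}
\begin{proof}
If $m$ has the parity of $m'$, then $[d_{m-1},k_m)$ does not meet $W_{m'}$. This
settles the first set. It also shows that a point $(a,b)\in Z$ with $a\in W_\mu$
lies in $Z_m$ with $m$ odd. Then $d_m>a>d_\mu$, so $m>\mu$ and
$b\geq d_{m-1}\geq d_\mu$. The third set is treated in the same way.
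\end{proof}

\begin{Prop} \label{prop:gaps}
If $1-\alpha_{ij}\leq p^{-14}$ for all $i\neq j$, then there is a Cauchy kernel
$\Gamma_*$ such that every matrix $T[\Gamma_*]_{ij}$ vanishes on $Z$.
\end{Prop}
\begin{proof}
For $s\geq0$ let $m$ be the least integer with $d_m\geq p(s+1)$. Let $\mu(s)$ be
the even one and $\nu(s)$ the odd one of $m$ and $m+1$. Then $d_m<p^3(s+1)$, so
\begin{equation*}
k_{\mu(s)}+k_{\nu(s)}=(p+p^3)d_m\leq\tfrac{17}{16}\,p^6(s+1).
\end{equation*}
Put $u^{ij}_s=I_{i,k_{\mu(s)}}h^{ij}_s$ and
$\tilde u^{ji}_s=I_{j,k_{\nu(s)}}h^{ji}_s$, and define
\begin{equation} \label{eq:Gstar}
\Gamma_*(z,w)=\frac1{z-w}-\sum_{i\neq j}(\bar z_i-\bar z_j)
\sum_{s\geq0}u^{ij}_s(z)\,\tilde u^{ji}_s(w).
\end{equation}
We have $c_{ij}c_{ji}/r^2\leq2p^{-2}\leq1/8$ and $e^{(3/2)(17/16)}<5$. By
Lemma~\ref{lem:est} the term with index $s$ is
$O\bigl((s+1)^2(5/8)^s\bigr)$, uniformly on the closed bidisc. So $\Gamma_*$ is a
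Cauchy kernel.

Fix a point $(z_{i'},z_{j'})$ with $i'\neq j'$. Near it we may write
\begin{equation*}
u^{ij}_s=\delta_{ii'}h^{ij}_s+t,\qquad
\tilde u^{ji}_s=\delta_{jj'}h^{ji}_s+\tilde t .
\end{equation*}
Here $t\in H_{k_{\mu(s)}}$ vanishes at $z_{i'}$ to order $k_{\mu(s)}$, so its
coefficients have indices in $W_{\mu(s)}$. Likewise those of $\tilde t$ at
$z_{j'}$ have indices in $W_{\nu(s)}$. The coefficients of $h^{ij}_s$ and
$h^{ji}_s$ have indices below $p(s+1)\leq\min(d_{\mu(s)},d_{\nu(s)})$. By
\eqref{eq:geom} the products $h^{i'j'}_sh^{j'i'}_s$ cancel $1/(z-w)$ in
\eqref{eq:Gstar}. What remains is a locally uniformly convergent sum of multiples
of $t\,h^{ji}_s$, $h^{ij}_s\,\tilde t$ and $t\,\tilde t$. By
Lemma~\ref{lem:windows} none of these has a coefficient in $Z$.
\end{proof}

\subsection{Filling the gaps}
\begin{Prop} \label{prop:fill}
If $\varrho_{ij}\geq15\log p$ for all $i\neq j$, then every regular array $C$ is
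equivalent to $T[\Gamma]$ for an admissible Cauchy kernel $\Gamma$.
\end{Prop}
\begin{proof}
We first construct a Cauchy kernel, not necessarily admissible, under the
assumption of Proposition~\ref{prop:gaps}. For $m\geq-1$ let $\Pi_m$ be
$[0,d_{m+1})\times[0,d_m)$ if $m$ is even and $[0,d_m)\times[0,d_{m+1})$ if $m$ is
odd. These rectangles increase and exhaust all index pairs. We define kernels
$\Gamma_m$, and extend triangular matrices $L_i$, $U_j$ step by step, so that
\begin{itemize}
\item[(i)] $T[\Gamma_m]_{ij}=L_iC_{ij}U_j$ on $\Pi_m$;
\item[(ii)] $T[\Gamma_m]_{ij}=0$ on $Z_{m'}$ for all $m'>m$.
\end{itemize}
We start with $\Gamma_{-1}=\Gamma_*$, empty $L_i$ and $U_j=(1)$.

Let $m$ be even, so that the $U_j$ already have size $d_m$. Put
$\Gamma_m=\Gamma_{m-1}+\omega_m$, where
\begin{equation*}
\omega_m=\varepsilon_m\sum_{i\neq j}\ \sum_{(a,b)\in Z_m}(C_{ij}U_j)_{ab}\,
(I_{i,k_m}f_{ia})(z)\,(I_{j,k_{m+1}}f_{jb})(w),
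\end{equation*}
and $\varepsilon_m\neq0$ is so small that $|\omega_m|\leq2^{-m}$ on the bidisc. At
every $(z_i,z_j)$ the coefficients of $\omega_m$ are supported in
\begin{equation*}
[d_{m-1},d_{m+1})\times\bigl([0,d_m)\cup W_{m+1}\bigr).
\end{equation*}
This set does not meet $\Pi_{m-1}$ or any $Z_{m'}$ with $m'>m$. Hence (ii) holds,
and the coefficients on $\Pi_{m-1}$ are unchanged. On $Z_m$ the coefficients of
$\Gamma_{m-1}$ vanish, and those of $\omega_m$ equal
$\varepsilon_m(C_{ij}U_j)_{ab}$. Lemma~\ref{lem:ext} with $k=d_{m-1}$, $l=d_m$,
$k'=d_{m+1}$ now extends the $L_i$ so that (i) holds. For odd $m$ exchange rows
with columns and $z$ with $w$. The limit $\Gamma_*+\sum_m\omega_m$ is a Cauchy
kernel with array $(L_iC_{ij}U_j)$.

The hypothesis of the Proposition gives $1-\alpha_{ij}<2p^{-15}<p^{-14}$. So for
$\rho<1$ close to $1$ the construction applies to the points $\rho z_i$, and gives
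a kernel $\Gamma'$. Then $\Gamma(z,w)=\rho\,\Gamma'(\rho z,\rho w)$ is admissible,
and its array at the points $z_i$ is equivalent to $C$.
\end{proof}

\begin{Th} \label{th:complete}
Suppose that the hyperbolic distances in $\Omega$ between the points
$\infty,\lambda_1,\dots,\lambda_N$ are all at least $15\log(N+1)$. Then for every
nowhere vanishing solution $\tau:\ZZ^N\to\CC$ of the Hirota--Miwa system there are
a datum $R\in C^\infty_c(\Sigma\times\Sigma)$ and functions $g_i$ such that
\begin{equation*}
\tau(n)=\prod_{i=0}^Ng_i(n_i)\prod_{1\leq i<j\leq N}
(\lambda_j-\lambda_i)^{n_in_j}\;D(n),\qquad n\in\ZZ^N .
\end{equation*}
In particular, the problem \eqref{eq:dbar} is uniquely solvable for every $n$.
\end{Th}
\begin{proof}
Normalize $\tau(0)=1$. Proposition~\ref{prop:class} gives a regular array,
Proposition~\ref{prop:fill} an admissible kernel with an equivalent array, and
Proposition~\ref{prop:kernel} the datum.
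\end{proof}

\begin{Cor}
For arbitrary distinct $\lambda_1,\dots,\lambda_N\in\CC$ there is a domain
$\Sigma$ for which the conclusion of Theorem~\ref{th:complete} holds.
\end{Cor}
\begin{proof}
After a M\"obius transformation all the marked points are finite. Join them by a
simple polygonal arc, and let $\Omega$ be bounded by a level curve of the Green
function of its complement. As $\Omega$ shrinks to the arc, its hyperbolic density
tends uniformly to infinity by Koebe's one-quarter theorem. Hence all
$\varrho_{ij}$ tend to infinity.
\end{proof}

\begin{Rem}
The gauge factors cannot be omitted. Cauchy's inequalities in
\eqref{eq:D-minor} give $|D(n)|\leq e^{c(1+|n|^2)}$, whereas $e^{n_1^3}\tau^0(n)$
is also a solution.
\end{Rem}

\section{An obstruction for close points}
\label{sec:obstruction}
We now show that separation is necessary. Equivalence of arrays preserves the
ranks of certain block matrices. For a Cauchy kernel these ranks are bounded below
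in terms of the hyperbolic distances, while a regular array can make them small.
In this Section $T[\Gamma]$ is the array of ordinary Taylor coefficients.

\begin{Lem} \label{lem:rank}
Let $0<c<e^{-\varrho_{ij}}$ and $M>0$. There is $k_0$ such that
$\rank T[\Gamma]^{k,k}_{ij}\geq ck$ for all $k\geq k_0$ and all Cauchy kernels
with $|\omega|\leq M$. The same $k_0$ serves for all positions of $z_i$, $z_j$
near the given ones.
\end{Lem}
\begin{proof}
An automorphism of $\DD$, acting as in \eqref{eq:Gamma}, preserves $1/(z-w)$ and
changes $M$ by a locally bounded factor. So we may take $z_j=0$ and
$|z_i|=\alpha=\alpha_{ij}$. We show that the first $m=\lceil ck\rceil$ columns of
the truncated matrix are independent.

A relation among them is a function $v=P+g$ that vanishes to order $k$ at $z_i$.
Here $P$ is a polynomial in $1/z$ of degree at most $m$ without constant term, and
$g(z)=\operatorname{res}_{w=0}\omega(z,w)P(w)$. With $\|P\|$ the maximum on the
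unit circle we have $|g|\leq M\|P\|$. By the maximum principle
$v=z^{-m}\beta_i^ku$, where $|u|\leq(1+M)\|P\|$ in $\DD$. On the circle $|z|=\rho$
we have $|\beta_i|\leq(\rho+\alpha)/(1+\alpha\rho)$. The function
\begin{equation*}
\vartheta(\rho)=\rho^{-c}\,\frac{\rho+\alpha}{1+\alpha\rho}
\end{equation*}
satisfies $\vartheta(1)=1$ and
$\vartheta'(1)=(1-\alpha)/(1+\alpha)-c=e^{-\varrho_{ij}}-c>0$. Fix $\rho<1$ with
$\vartheta(\rho)<1$. Recovering $P$ from $v$ by the Cauchy integral over
$|z|=\rho$ gives
\begin{equation*}
\|P\|\leq\frac{1+M}{1-\rho}\,\vartheta(\rho)^k\,\|P\|.
\end{equation*}
So $P=0$ for large $k$, and the bound on $k$ is locally uniform in the points.
\end{proof}

By a \emph{matching} we mean a non-empty family
$\cP=\{(i_1,j_1),\dots,(i_s,j_s)\}$ of pairs made of $2s$ distinct indices from
$\{0,\dots,N\}$.

\begin{Th} \label{th:obstruction}
There is a nowhere vanishing solution $\tau_*$ of the Hirota--Miwa system on
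$\ZZ^N$ with the following property. If $\tau_*$ is gauge equivalent to
$\tau_{T[\Gamma]}$ for some distinct points $z_i\in\DD$ and some Cauchy kernel
$\Gamma$, then
\begin{equation} \label{eq:nec}
\sum_{(i,j)\in\cP}e^{-\varrho_{ij}}\leq1\qquad\text{for every matching }\cP.
\end{equation}
In particular, if \eqref{eq:nec} fails for the points $\lambda_i\in\Omega$, then
$\tau_*$ is not gauge equivalent to $\tau^0D$ for any datum.
\end{Th}
\begin{proof}
For an array $T$, a matching $\cP$ and an $s\times s$ matrix $y$ form the block
matrix
\begin{equation*}
M_k(T,y)=\bigl(y_{tu}\,T^{k,k}_{i_tj_u}\bigr)_{t,u=1}^s .
\end{equation*}
Its rank depends only on the equivalence class of $T^{k,k}$.

Choose matchings $\cP_1,\cP_2,\dots$ so that each matching occurs infinitely
often. Let $\cK_m$ be the set of collections $(z_0,\dots,z_N,\Gamma)$ with
\begin{equation*}
|z_i|\leq1-\tfrac1m,\quad|z_i-z_j|\geq\tfrac1m\ \ (i\neq j),\quad|\omega|\leq m,
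\quad\sum_{(i,j)\in\cP_m}e^{-\varrho_{ij}}\geq1+\tfrac1m .
\end{equation*}
It is compact by Montel's theorem, and the entries of $T[\Gamma]$ are continuous
on it. We define integers $0=l_0<l_1<\dots$ and matrices $y^{(m)}$, using the
matching $\cP_m$ at step $m$. For the identity matrix, Lemma~\ref{lem:rank} and
compactness give $\rank M_k(T[\Gamma],1)\geq(1+\frac1{2m})k$ on $\cK_m$, for all
large $k$. Take such a $k=l_m$ with $l_m>2mp\,l_{m-1}$. Rank is lower
semicontinuous and $\cK_m$ is compact, so
\begin{equation} \label{eq:big}
\rank M_{l_m}(T[\Gamma],y)>l_m+p\,l_{m-1}\qquad\text{on }\cK_m
\end{equation}
for all $y$ near the identity. Among these choose $y=y^{(m)}$ with non-zero
rational entries, such that no minor of the matrix $(1/y_{tu})$ vanishes.

Next we define an array $C$. Let $J_m=[l_{m-1},l_m)$. For the indices of $\cP_m$
put
\begin{equation} \label{eq:C}
C_{i_tj_u}\big|_{J_m\times J_m}=\frac1{y^{(m)}_{tu}}\,X^{(m)}_tY^{(m)}_u ,
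\end{equation}
with square matrices $X^{(m)}_t$, $Y^{(m)}_u$ of size $|J_m|$. The entries of all
these matrices, and all the remaining entries of $C$, are taken algebraically
independent over $\mathbb Q$. The part of $M_{l_m}(C,y^{(m)})$ indexed by $J_m$
has rank at most $|J_m|$. There are $s\,l_{m-1}$ other rows and as many other
columns, and $2s\leq p$. So
\begin{equation} \label{eq:small}
\rank M_{l_m}(C,y^{(m)})\leq l_m+p\,l_{m-1}.
\end{equation}

We check that $C$ is regular. By Lemma~\ref{lem:generic} it suffices to show that
every minor of the block matrix \eqref{eq:C}, for a fixed $m$, is a non-zero
polynomial in the entries of the $X_t$ and $Y_u$. Number the rows of the minor
consecutively, group after group according to $t$, and do the same with the
columns. Specialize the row of $X_t$, or the column of $Y_u$, that has number $q$
to the unit vector with index $q$ modulo $|J_m|$. Each group has at most $|J_m|$
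members, so rows with congruent numbers belong to different groups, and so do
columns. The minor then splits, up to sign, into a product of minors of
$(1/y^{(m)}_{tu})$, one for each residue class that occurs. This product is not
zero.

Put $\tau_*=\tau_C$. Suppose that $\tau_*$ is gauge equivalent to
$\tau_{T[\Gamma]}$ and that \eqref{eq:nec} fails for $\cP$. Replacing $\Gamma$ by
$\rho\Gamma(\rho z,\rho w)$ and $z_i$ by $z_i/\rho$, with $\rho<1$ close to $1$,
we may assume that $\omega$ is bounded. Then $(z_0,\dots,z_N,\Gamma)\in\cK_m$ for
some $m$ with $\cP_m=\cP$. By Proposition~\ref{prop:class} the ranks in
\eqref{eq:big} and \eqref{eq:small} are equal, which is a contradiction. The last
statement follows from Proposition~\ref{prop:kernel}.
\end{proof}

\begin{Cor} \label{cor:threshold}
Let $\varrho_N$ be the infimum of the numbers $\varrho$ such that the conclusion
of Theorem~\ref{th:complete} holds whenever all $\varrho_{ij}\geq\varrho$. Then
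\begin{equation*}
\log\left\lfloor\frac{N+1}2\right\rfloor\leq\varrho_N\leq15\log(N+1).
\end{equation*}
\end{Cor}
\begin{proof}
The upper bound is Theorem~\ref{th:complete}. Given
$0<\varrho<\log\lfloor p/2\rfloor$, arrange the points in $\lfloor p/2\rfloor$
pairs at distance $\varrho$, with all other distances larger. Then \eqref{eq:nec}
fails.
\end{proof}

\section{The KP hierarchy and Desargues maps}
\label{sec:appl}
In this Section we give two applications. The first is analytic and the second
is geometric.

\subsection{The converse of Miwa's theorem}
Write $[z]=(z,z^2/2,z^3/3,\dots)$ for the Miwa shift of the KP times. We use the
following standard facts \cite{SW,HB}. Let $\cT$ be the $\tau$-function of a point
in the big cell of the Segal--Wilson Grassmannian of the unit circle, with
$\cT(0)=1$. Then $\Gamma(z,w)=\cT([z]-[w])/(z-w)$ is a Cauchy kernel. The Taylor
coefficients of $\omega$ at the origin are, up to signs, the affine coordinates of
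the point. In particular every admissible kernel occurs, since its coefficients
define an operator of trace class. The addition formula states that
\begin{equation} \label{eq:Fay}
\cT\Bigl(\sum_{a=1}^r[\mu_a]-\sum_{a=1}^r[\nu_a]\Bigr)
=\frac{\det\bigl(\Gamma(\mu_a,\nu_b)\bigr)}{\det\bigl(1/(\mu_a-\nu_b)\bigr)},
\qquad\mu_a,\nu_b\in\DD .
\end{equation}
Let $z_0=0,z_1,\dots,z_N\in\DD$ be distinct and $\lambda_i=1/z_i$. Miwa's theorem
says that
\begin{equation} \label{eq:Miwa}
\tau^0(n)\,\cT\bigl(n_1[z_1]+\dots+n_N[z_N]\bigr)
\end{equation}
solves \eqref{eq:HM}.

\begin{Cor}
If all $\varrho_{ij}\geq15\log(N+1)$, then every nowhere vanishing solution of
\eqref{eq:HM} is gauge equivalent to \eqref{eq:Miwa} for a Segal--Wilson
$\tau$-function $\cT$ of the one-component KP hierarchy. If \eqref{eq:nec} fails,
then $\tau_*$ is not of this form. This happens, for example, whenever all
$|z_i|\leq1/6$.
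\end{Cor}
\begin{proof}
Only functions with $\cT(0)\neq0$ are relevant. Take $h(z)=1/z$, for which
$\Gamma^0=1/(z-w)$. The confluence that led from \eqref{eq:det} to
\eqref{eq:D-minor}, applied to \eqref{eq:Fay}, shows that \eqref{eq:Miwa} is gauge
equivalent to $\tau_{T[\Gamma]}$. Now use Propositions~\ref{prop:class}
and~\ref{prop:fill} and Theorem~\ref{th:obstruction}. If $|z_i|\leq1/6$, then
$\alpha_{ij}\leq12/37<1/3$, so $e^{-\varrho_{01}}+e^{-\varrho_{23}}>1$.
\end{proof}

\subsection{Desargues maps from one wave function}
A map $\phi:\ZZ^N\to\CC\PP^M$, $M\geq2$, is a Desargues map if
$\phi,\phi_{(1)},\dots,\phi_{(N)}$ are collinear. It is weakly generic if in each
elementary hypercube the vertices are distinct and so are these lines. By
\cite[Section~3]{D}, a weakly generic Desargues map has homogeneous coordinates
$\bphi=(\phi^0,\dots,\phi^M)$ that satisfy \eqref{eq:lin}, with a nowhere
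vanishing solution $\tau$ of \eqref{eq:HM}. The wave function of a datum is
$\psi(\lambda;n)=E(\lambda;n)\chi(\lambda;n)$, where $\chi$ solves \eqref{eq:dbar}
with $\eta=1$.

\begin{Th}
Let $\infty,\lambda_1,\dots,\lambda_N,\mu_0,\dots,\mu_M$ be points of $\Omega$ at
mutual hyperbolic distances at least $15\log(N+M+2)$. Let
$\phi:\ZZ^N\to\CC\PP^M$ be a weakly generic Desargues map such that any $M+1$
consecutive points in the first lattice direction span $\CC\PP^M$. Then there is a
datum $R\in C_c^\infty(\Sigma\times\Sigma)$ such that, up to a projective
transformation,
\begin{equation*}
\phi(n)=\bigl(\psi(\mu_0;n):\dots:\psi(\mu_M;n)\bigr),\qquad n\in\ZZ^N .
\end{equation*}
\end{Th}
\begin{proof}
After a generic linear change of coordinates, all the Casorati determinants
\begin{equation} \label{eq:Cas}
\det\bigl(\phi^{k_c}(n+te_1)\bigr)_{1\leq c\leq r,\ 0\leq t<r},\qquad
0\leq k_1<\dots<k_r\leq M,
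\end{equation}
are non-zero. Indeed, this excludes countably many proper algebraic subsets of
$GL_{M+1}(\CC)$. Normalize $\tau(0)=1$ and write $\tau=\tau_C$.

Equation \eqref{eq:lin} for $\phi^k$ is equation \eqref{eq:HM} with one new last
direction, in which the shift of $\tau$ is $\tau\phi^k$. The layer step in the
proof of Proposition~\ref{prop:class}, with $a=1$, gives a unique vector
$u_k\in V$ such that
\begin{equation*}
\det\bigl(v(n_0+\ell-1,n_1+\ell,\dots,n_N+\ell),u_k\bigr)=\tau(n)\phi^k(n)
\end{equation*}
whenever the left side is defined. By uniqueness, the coordinates of $u_k$ in the
basis $\xi_{jb}$ do not depend on $\ell$. Enlarge $C$ to an array $C'$ with the
new indices $N+1+k$, $0\leq k\leq M$. In row $(N+1+k,0)$ and the old columns put
the coordinates of $u_k$. Choose all other new entries algebraically independent
over the field generated by the entries fixed so far.

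A minor $\Delta_{C'}$ that involves only the fixed entries has the form
$\pm\det(v(x),u_{k_1},\dots,u_{k_r})$. By Lemma~\ref{lem:edge} it is a non-zero
multiple of a determinant \eqref{eq:Cas}, or of $\tau$ when $r=0$. In any other
minor $\Delta_{C'}$ the fixed entries form one block, which contains a minor of
this kind of maximal size. So $C'$ is regular by Lemma~\ref{lem:generic}. The
solution $\tau'=\tau_{C'}$ on $\ZZ^{N+M+1}$ satisfies
$\tau'_{(N+1+k)}/\tau'=\phi^k$ on $\ZZ^N$.

Apply Theorem~\ref{th:complete} to $\tau'$, with $\lambda_{N+1+k}=\mu_k$. On
$\ZZ^N$ we have $\tau^0_{(N+1+k)}/\tau^0=E(\mu_k;n)$. We also have
$D_{(N+1+k)}/D=\chi(\mu_k;n)$, by \cite[Section~4]{D} or by the case $r=1$ of
\eqref{eq:det} based at $n$. Hence
\begin{equation*}
\phi^k(n)=\frac{g_{N+1+k}(1)}{g_{N+1+k}(0)}\,
\frac{g_0(n_0-1)}{g_0(n_0)}\,\psi(\mu_k;n).
\end{equation*}
The first factor is constant, and the second is common to all the coordinates.
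\end{proof}

\section{Conclusion and final remarks}
We have shown that, up to gauge, the Fredholm determinants of the scalar nonlocal
$\bar\partial$ problem exhaust the nowhere vanishing solutions of the
Hirota--Miwa system, provided that the marked points are separated. A single
Jordan domain suffices for the support of the data. The required separation has
order $\log N$, and some separation is needed already for $N=3$.

For the KP hierarchy this gives a distinction that the discrete equation alone
does not see. The Miwa parameters can be removed from the equation by the factor
$\tau^0$. Nevertheless they decide whether all its solutions come from the
Segal--Wilson Grassmannian. Parameters far apart give all nowhere vanishing
solutions, and the small parameters used in continuum limits do not.

Some questions remain open. We have not determined the constant in
Corollary~\ref{cor:threshold}, and we do not know whether \eqref{eq:nec} with
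strict inequalities is sufficient for completeness. Our proofs use the absence of
zeros of $\tau$ in an essential way. They also concern the commutative system
only; it would be natural to seek a matrix version for the non-Abelian
Hirota--Miwa system \cite{Nimmo}.

\end{document}
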